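# A short proof of admissibility for shrinkage estimators of a normal mean with unknown scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maruyama and Strawderman proved that a family of generalized Bayes estimators of a normal mean, including the one based on Stein's harmonic prior, is admissible when the variance is unknown. We give a short, self-contained proof that treats their two cases together. It uses chi-squared moments, Fubini's theorem and the Cauchy–Schwarz inequality. It also removes their restriction $b\ge0$ in the boundary case and extends to mixing measures with no regularity.

## 1. The theorem and previous work

Let $p,n\ge1$, and let $X\sim N_p(\theta,\eta^{-1}I)$ and $S\sim\eta^{-1}\chi^2_n$ be independent, with $\theta\in\mathbb R^p$ and $\eta>0$ unknown. The risk of an estimator $\delta(X,S)$ is its expected loss $\eta\|\delta-\theta\|^2$. Consider the improper prior

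$$
\theta\mid\lambda,\eta\sim N_p\Big(0,\frac{1-\lambda}{\lambda\eta}I\Big),\qquad
\rho(d\lambda,d\eta)=\lambda^a(1-\lambda)^b\,d\lambda\,\frac{d\eta}{\eta},\qquad 0<\lambda<1,\ \eta>0 .
$$

With $\lambda=1/(1+g)$, this is the prior $\pi_*$ of [11], whose mixing density is $(g+1)^{-a-2}\{g/(g+1)\}^b$.

Put $W=\|X\|^2/S$, $c=p/2+a+1$ and $L=(p+n)/2+1$. The generalized Bayes estimator is $\delta_*=\{1-\psi(W)\}X$, where

$$
\psi(w)=\frac{J_{c+1}(w)}{J_c(w)},\qquad
J_r(w)=\int_0^1\frac{\lambda^{r-1}(1-\lambda)^b}{(1+\lambda w)^{L}}\,d\lambda. \tag{1}
$$

It is well defined when $a>-p/2-1$ and $b>-1$, and then $0\le\psi\le1$.

**Theorem 1.** *Let $a>-p/2-1$, $b>-1$ and $a\ge-2$. Any estimator whose risk is nowhere larger than that of $\delta_*$ equals $\delta_*$ almost everywhere. In particular, $\delta_*$ is admissible among all estimators.*

It suffices to consider nonrandomized estimators, by Jensen's inequality and the strict convexity of the loss.

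### Previous results

Maruyama and Strawderman proved inadmissibility for $a<-2$ in [8], admissibility within a class of equivariant estimators in [9], and admissibility among all estimators for $-1<a<n/2$ in [10]. The main theorem of [11], Theorem 1.1 there, gives admissibility among all estimators in two further cases:

- **Case I:** $\max(-p/2-1,-2)<a\le-1$ and $b>-1$.
- **Case II:** $a=-2$, $b\ge0$ and $p\ge3$. This includes Stein's prior $\|\theta\|^{2-p}$.

The proof in [11] is the simplest earlier proof known to me. It applies Blyth's method [1] in the style of Brown and Hwang [3], with two cutoff sequences whose rates are coupled. The two cases have separate proofs. Case II needs an integration by parts and splits further into $b=0$ and $b>0$. The estimates fill three appendices and import posterior bounds from [10].

The monograph [7] also covers this subject. My comparisons are with the arXiv texts of [10, 11]; I have not seen their journal texts or the text of [7].

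### What is new

The main contribution is the proof in Section 2. It covers Case I, Case II and the theorem of [10] with one weight function and one moment bound, and it uses no lemma from those papers. Theorem 1 also includes the ranges $\{a=-2,\ -1<b<0\}$ and $\{a\ge n/2\}$, which those theorems omit. Section 3, which is not needed for Theorem 1, treats general mixing measures.

As in Blyth's method, we integrate the risk inequality against a slowly varying weight $h(\lambda,\eta)$. However, we never form the Bayes estimator for the weighted prior. Instead we subtract from the weight its plug-in estimate $h(1/W,1/S)$. This changes nothing, because $\delta_*$ is generalized Bayes. The error of the plug-in estimate is controlled by two chi-squared variables whose law does not depend on the parameters.

Two ingredients have classical roots. Controlling a risk difference by the variation of the weight is the idea behind the admissibility proofs of Stein [12], James and Stein [5] and Eaton [4]; see also Brown and Fox [2]. The last step, which shows that an integral is first finite and then zero, is in the spirit of Karlin [6].

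## 2. Proof of Theorem 1

Below, $C$ denotes a positive constant that depends only on $p$, $n$ and the prior. It may change from line to line.

### Notation

Write $\omega=(\lambda,\eta)$. Let $E_\omega$ denote expectation over $(\theta,X,S)$ when $\omega$ is fixed and $\theta$ is drawn from its conditional normal prior. Then $X\sim N_p(0,(\lambda\eta)^{-1}I)$ and $E_\omega[\theta\mid X,S]=(1-\lambda)X$. For every $\omega$, the variables

$$
U=\lambda\eta\|X\|^2\sim\chi^2_p,\qquad V=\eta S\sim\chi^2_n
$$

are independent, and $\lambda W=U/V$. With $w=\|x\|^2/s$, the density of $(X,S)$ is

$$
m_\omega(x,s)=C\,s^{n/2-1}\lambda^{p/2}\eta^{L-1}e^{-\eta s(1+\lambda w)/2}.
$$

For fixed $(x,s)$, the integral $\int_0^\infty m_\omega\,d\eta$ is proportional to $\lambda^{p/2}(1+\lambda w)^{-L}$. So definition (1) says exactly that

$$
\int\eta\,\{\psi(w)-\lambda\}\,m_\omega(x,s)\,\rho(d\omega)=0\qquad\text{for all }(x,s). \tag{2}
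$$

Finally, put

$$
Z=\sqrt\eta\,\{\psi(W)-\lambda\}X,\qquad
T=|\log(U/V)|+|\log V|,\qquad
h_\varepsilon(\omega)=e^{-\varepsilon(|\log\lambda|+|\log\eta|)}.
$$

### A moment bound

**Lemma.** *There is a $t>0$ such that $M(\omega)=E_\omega\big[e^{2tT}\|Z\|^2\big]$ satisfies*

$$
\int h_\varepsilon M\,d\rho\le \frac{C}{\varepsilon^2}\qquad\text{for }0<\varepsilon\le t. \tag{3}
$$

*Proof.* Let $k=\max(0,-a)$. The hypotheses give $0\le k\le2$ and $1-k>-p/2$. We claim that

$$
\psi(w)^2\le Cw^{-k}. \tag{4}
$$

If $k=0$ or $w\le2$, this follows from $\psi\le1$. So let $k=-a>0$ and $w>2$.

For $0<r<L$, the integral $J_r(w)$ lies between two positive multiples of $w^{-r}$. For the lower bound, integrate over $(0,1/w)$ only. For the upper bound, the interval $(0,1/2)$ contributes at most a multiple of $\int_0^\infty\lambda^{r-1}(1+\lambda w)^{-L}d\lambda\propto w^{-r}$, and $(1/2,1)$ contributes at most a multiple of $w^{-L}$. Since $\lambda\le\lambda^{k/2}$ and $0<c<c+k/2=(p+a)/2+1<L$, we get $\psi\le J_{c+k/2}/J_c\le Cw^{-k/2}$. This proves (4).

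Using (4), $\lambda^2\le\lambda^k$ and $1/W=\lambda V/U$, we obtain

$$
\|Z\|^2\le\frac U\lambda\{\psi(W)^2+\lambda^2\}\le C\lambda^{k-1}\big(U^{1-k}V^k+U\big).
$$

Also $e^{2tT}\le(U^{2t}+U^{-2t})(V^{4t}+V^{-4t})$. A $\chi^2_d$ variable has finite moments of every order greater than $-d/2$. Fix $t>0$ with $1-k-2t>-p/2$ and $4t<n/2$. Then $M(\omega)\le C\lambda^{k-1}$. Since $a+k\ge0$,

$$
\int h_\varepsilon M\,d\rho\le C\int_0^1\lambda^{\varepsilon-1}(1-\lambda)^b\,d\lambda\int_0^\infty e^{-\varepsilon|\log\eta|}\,\frac{d\eta}\eta\le\frac C{\varepsilon^2}.\qquad\blacksquare
$$

### The argument

Suppose that the risk of $\delta$ is nowhere larger than that of $\delta_*$. Put

$$
G=\sqrt\eta\,(\delta-\delta_*),\qquad D(\omega)=E_\omega\|G\|^2 .
$$

Since $m_\omega>0$ everywhere, it suffices to show that $D(\omega)=0$ for one $\omega$. We show that $\int D\,d\rho=0$.

**Step 1: average over $\theta$.** The risk inequality and $\|\delta_*\|\le\|X\|$ give

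$$
E_\omega\|\delta-\theta\|^2\le E_\omega\|\delta_*-\theta\|^2<\infty .
$$

In particular, $D(\omega)$ is finite. Expand $\delta-\theta=(\delta-\delta_*)-(\theta-\delta_*)$ and use $\sqrt\eta\,E_\omega[\theta-\delta_*\mid X,S]=Z$. This gives

$$
D(\omega)\le2E_\omega[G\cdot Z]. \tag{5}
$$

By Cauchy–Schwarz, $D\le2\sqrt{DM}$, so $D\le4M$.

**Step 2: subtract the plug-in weight.** For $0<\varepsilon\le t$, define the statistic

$$
\hat h_\varepsilon=e^{-\varepsilon(|\log W|+|\log S|)}.
$$

Since $\lambda W=U/V$ and $\eta S=V$, the triangle inequality gives $|\log(\hat h_\varepsilon/h_\varepsilon)|\le\varepsilon T$. By convexity of the exponential,

$$
|h_\varepsilon-\hat h_\varepsilon|\le h_\varepsilon\,(e^{\varepsilon T}-1)\le\frac\varepsilon t\,h_\varepsilon\,e^{tT}. \tag{6}
$$

Because $\hat h_\varepsilon$ depends only on the data, Fubini's theorem and (2) give

$$
\int E_\omega[\hat h_\varepsilon\,G\cdot Z]\,d\rho
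=\iint\hat h_\varepsilon\,(\delta-\delta_*)\cdot x\,\Big\{\int\eta(\psi-\lambda)m_\omega\,d\rho\Big\}\,dx\,ds=0. \tag{7}
$$

To justify Fubini, note that $\hat h_\varepsilon\le h_\varepsilon e^{tT}$. Hence $E_\omega|\hat h_\varepsilon\, G\cdot Z|\le h_\varepsilon\sqrt{DM}\le2h_\varepsilon M$, which is integrable by (3).

Now integrate (5) against $h_\varepsilon\,d\rho$, subtract twice (7), and apply (6) and Cauchy–Schwarz:

$$
K_\varepsilon:=\int h_\varepsilon D\,d\rho
\le2\int E_\omega\big[(h_\varepsilon-\hat h_\varepsilon)\,G\cdot Z\big]\,d\rho
\le\frac{2\varepsilon}t\int h_\varepsilon\sqrt{DM}\,d\rho. \tag{8}
$$

**Step 3: the integral is finite, and therefore zero.** By Cauchy–Schwarz and (3), every measurable set $A$ satisfies

$$
\frac{2\varepsilon}t\int_Ah_\varepsilon\sqrt{DM}\,d\rho\le C\Big(\int_Ah_\varepsilon D\,d\rho\Big)^{1/2}. \tag{9}
$$

First let $A$ be the whole space. Then (8) gives $K_\varepsilon\le C\sqrt{K_\varepsilon}$. Since $K_\varepsilon\le4\int h_\varepsilon M\,d\rho<\infty$, it follows that $K_\varepsilon\le C^2$. As $\varepsilon\downarrow0$ we have $h_\varepsilon\uparrow1$, so

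$$
K_\varepsilon\uparrow\int D\,d\rho<\infty .
$$

Next let $A_j=\{\omega:h_t(\omega)<1/j\}$. These sets decrease to the empty set as $j\to\infty$. Outside $A_j$ we have $h_\varepsilon\sqrt{DM}\le2M\le2j\,h_tM$, and $h_tM$ is integrable by (3). Split the last integral in (8), using this bound outside $A_j$ and (9) on $A_j$:

$$
K_\varepsilon\le Cj\varepsilon+C\Big(\int_{A_j}D\,d\rho\Big)^{1/2}.
$$

Let $\varepsilon\downarrow0$ and then $j\to\infty$. Since $D$ is integrable, we obtain $\int D\,d\rho=0$. This proves Theorem 1. $\blacksquare$

## 3. General mixing measures

The form $\lambda^a(1-\lambda)^b$ was used only in the Lemma. Replacing the pointwise bound (4) by Jensen's inequality gives a more general result.

**Theorem 2.** *Let $\Pi$ be a nonzero Borel measure on $(0,1)$. Suppose that, for some $k\in[0,2]$ with $k<p/2+1$,*

$$
\int\lambda^{k-1+\varepsilon}\,\Pi(d\lambda)=O(1/\varepsilon)\qquad\text{as }\varepsilon\downarrow0. \tag{10}
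$$

*Then the conclusion of Theorem 1 holds with $\Pi(d\lambda)$ in place of $\lambda^a(1-\lambda)^b\,d\lambda$, both in $\rho$ and in the definition of $\psi$.*

Taking $k=1$ covers every proper mixing distribution in every dimension. For $p\ge3$, taking $k=2$ covers every mixing density in $g=1/\lambda-1$ that is integrable on bounded intervals and bounded for large $g$.

*Proof.* By (10), $\int\lambda^{p/2}\,\Pi(d\lambda)<\infty$. So $\Pi$ is $\sigma$-finite, $\psi$ is well defined with values in $[0,1]$, and (2) holds. It remains only to prove (3).

Write $\langle f\rangle=\int E_\omega[f]\,d\rho$, and put

$$
F=\lambda W=U/V,\qquad B=\eta\|X\|^2W^{-k}=\lambda^{k-1}UF^{-k},\qquad\phi=W^k\psi(W)^2,\qquad q=9/8 .
$$

Since $\lambda^2\le\lambda^k$, we have $\|Z\|^2\le B(\phi+F^k)$.

By (2), $\psi(w)$ is the mean of $\lambda$ under the probability measure proportional to $\eta\,m_\omega(x,s)\,\rho(d\omega)$. By Jensen's inequality and $\lambda^{2q}\le\lambda^{kq}$, the value $\phi^q$ is at most the mean of $F^{kq}$ under that measure. Since $\hat h_\varepsilon B/\eta$ depends only on the data, Tonelli's theorem gives

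$$
\langle\hat h_\varepsilon B\phi^q\rangle\le\langle\hat h_\varepsilon BF^{kq}\rangle. \tag{11}
$$

For $0<\varepsilon\le t$ we have $e^{-tT}\le\hat h_\varepsilon/h_\varepsilon\le e^{tT}$. Combining this with Young's inequality $yz\le y^q+z^9$ and with (11), we get

$$
\begin{aligned}
\int h_\varepsilon M\,d\rho
&\le\big\langle\hat h_\varepsilon B\,(\phi+F^k)\,e^{3tT}\big\rangle
\le2\big\langle\hat h_\varepsilon B\,(F^{kq}+e^{27tT})\big\rangle\\
&\le2\,E\big[e^{28tT}\,U\,(F^{k/8}+F^{-k})\big]\int h_\varepsilon\lambda^{k-1}\,d\rho .
\end{aligned}
$$

The expectation involves only $U$ and $V$. It is finite for small $t$, because $k/8<n/2$ and $1-k>-p/2$. The last integral equals $(2/\varepsilon)\int\lambda^{k-1+\varepsilon}\,\Pi(d\lambda)$, which is $O(\varepsilon^{-2})$ by (10). This proves (3), and Steps 1–3 apply unchanged. $\blacksquare$

## References

1. C. R. Blyth, On minimax statistical decision procedures and their admissibility, *Ann. Math. Statist.* 22 (1951).
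2. L. D. Brown and M. Fox, Admissibility of procedures in two-dimensional location parameter problems, *Ann. Statist.* 2 (1974).
3. L. D. Brown and J. T. Hwang, A unified admissibility proof, in *Statistical Decision Theory and Related Topics III*, Vol. 1, Academic Press, 1982.
4. M. L. Eaton, Markov chain conditions for admissibility in estimation problems with quadratic loss, in *State of the Art in Probability and Statistics*, IMS Lecture Notes 36, 2001.
5. W. James and C. Stein, Estimation with quadratic loss, *Proc. Fourth Berkeley Symp.*, Vol. 1 (1961).
6. S. Karlin, Admissibility for estimation with quadratic loss, *Ann. Math. Statist.* 29 (1958).
7. Y. Maruyama, T. Kubokawa and W. E. Strawderman, *Stein Estimation*, SpringerBriefs in Statistics, 2023.
8. Y. Maruyama and W. E. Strawderman, A sharp boundary for SURE-based admissibility for the normal means problem under unknown scale, *J. Multivariate Anal.* 162 (2017); arXiv:1609.03241.
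9. Y. Maruyama and W. E. Strawderman, Admissible Bayes equivariant estimation of location vectors for spherically symmetric distributions with unknown scale, *Ann. Statist.* 48 (2020); arXiv:1710.02794.
10. Y. Maruyama and W. E. Strawderman, Admissible estimators of a multivariate normal mean vector when the scale is unknown, *Biometrika* 108 (2021); arXiv:2003.08571.
11. Y. Maruyama and W. E. Strawderman, On admissible estimation of a mean vector when the scale is unknown, *Bernoulli* 29 (2023); arXiv:2102.12079.
12. C. Stein, The admissibility of Pitman's estimator of a single location parameter, *Ann. Math. Statist.* 30 (1959).
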